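\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\coNP}{\mathsf{coNP}}

\title{Robust Skolem and Robust Positivity are Positivity-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a linear recurrence and a Euclidean ball of initial configurations, the robust Skolem problem asks whether all the resulting sequences avoid $0$, and the robust positivity problem asks whether they all avoid negative numbers. Akshay, Bazille, Genest and Vahanwala proved both problems Diophantine hard for balls with algebraic centres, and left rational centres open.

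We show that both problems are polynomial-time equivalent to the Positivity problem, even when the centre and the radius are rational. In the same way, robust uniform ultimate positivity is equivalent to Ultimate Positivity. For non-uniform ultimate positivity on closed balls, we prove decidability up to order $5$, which is optimal in view of the hardness at order $6$, and for simple recurrences of every order. Finally, robust Skolem is $\coNP$-hard already at order $4$, where the Skolem problem has a randomised polynomial-time algorithm, and Positivity itself is $\coNP$-hard at order $9$.
\end{abstract}

\maketitle

\section{Introduction}

A linear recurrence relation (LRR) of order $\kappa$ and an initial configuration $x\in\R^\kappa$ determine a linear recurrence sequence (LRS) $(u_n(x))_{n\in\N}$. The Skolem problem asks whether some term is zero. The Positivity problem asks whether all terms are non-negative, and Ultimate Positivity whether all but finitely many are. None of the three is known to be decidable; see \cite{survey} for a recent survey. For the last two, Ouaknine and Worrell \cite{OWlow} found a concrete obstacle: an algorithm at order $6$ would compute Diophantine approximation constants of a family of transcendental numbers. This is called Diophantine hardness for Positivity, and Lagrange hardness for Ultimate Positivity.

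Akshay, Bazille, Genest and Vahanwala \cite{ABGV} introduced \emph{robust} versions, in which the property must hold from every point of a given ball. Their hardness theorem shows that the same obstacle arises for these versions at order $6$. It needs balls with algebraic centres, and they leave rational centres open. Also, Diophantine hardness concerns one special family of instances. It does not tell us how the robust problems compare with the classical ones. For example, it leaves open whether deciding robust Skolem would decide the Skolem problem.

In this article we answer both questions, and sharpen the picture at low orders.
\begin{itemize}
\item With entirely rational data, robust Skolem and robust positivity are \emph{equivalent} to Positivity, and robust uniform ultimate positivity is \emph{equivalent} to Ultimate Positivity.
\item All the hardness results of \cite{ABGV} hold with rational centres at order $6$, and with rational centres and rational radii at order $10$.
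\item The remaining hard variant, non-uniform ultimate positivity on closed balls, is decidable up to order $5$ and for all simple recurrences.
\item Robust Skolem is $\coNP$-hard at order $4$, and Positivity is $\coNP$-hard at order $9$.
\end{itemize}
Table~\ref{tab} compares these results with earlier ones. The precise statements are in Section~\ref{sec:problems}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Robust problem & Known \cite{ABGV,Vah} & This paper (rational balls)\\
\hline
Skolem & Diophantine hard$^*$ & equivalent to Positivity;\\
 & & $\coNP$-hard at order $4$\\
\hline
Positivity & Diophantine hard$^*$ & equivalent to Positivity\\
\hline
Uniform ult.\ pos. & Lagrange hard$^*$ & equivalent to Ultimate Positivity\\
\hline
Non-uniform ult.\ pos. & Lagrange hard$^*$; & Ultimate Positivity-hard;\\
(closed balls) & decidable at order $\le4$ & decidable at order $\le5$, or if simple\\
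\hline
\end{tabular}
\medskip
\caption{Robust problems for a given ball. An asterisk marks results proved for neighbourhoods with algebraic data.}
\label{tab}
\end{table}

\subsection*{Related work}
The closest work after \cite{ABGV} is by Vahanwala \cite{Vah}, who allows real algebraic recurrences and ellipsoids. In that setting, robust positivity and robust uniform ultimate positivity are decidable up to order $4$, and are Diophantine and Lagrange hard, respectively, at order $5$. For the non-uniform problem he proves decidability up to order $4$, and leaves open both order $5$ and simple recurrences of higher order. Karimov \cite{Kar} shows that robust safety is decidable for every positive rational radius except possibly one critical value. This explains why hard instances need an exact tangency, and hence why rationality is a real constraint.

The known complexity lower bounds for Skolem and Positivity \cite{BP,OWult} use recurrences of unbounded order, and we know of none at a fixed order. In the other direction, Bacik, Ouaknine and Worrell \cite{BOW} place the Skolem problem at order $4$ in $\mathsf{coRP}$.

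We borrow several ideas. Placing a hard configuration on the surface of a ball comes from \cite{ABGV}, and the sequences used in Section~\ref{sec:six} come from \cite{OWlow}. The squaring that reduces robust positivity to Positivity is from \cite{Vah}. The analysis of signs of simple LRS in Section~\ref{sec:dec} follows \cite{OWult,AKKOW}, and our Baire category argument there extends the use of well-approximable points at order $4$ in \cite{Vah}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:problems} states the results. Section~\ref{sec:geom} gives the geometric estimate behind the reductions. Sections~\ref{sec:equiv} to~\ref{sec:conp} prove the four theorems in turn, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell^1$-norm. A polynomial is identified with its vector of coefficients, and $0\in\N$. A ball has positive radius and may be open or closed. It is \emph{rational} (resp.\ \emph{algebraic}) if its radius and the entries of its centre are rational (resp.\ algebraic).

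\subsection{Linear recurrence sequences}

An LRR of order $\kappa$ is given by its characteristic polynomial $\chi=\sum_j\chi_jX^j$, which is monic of degree $\kappa$ with $\chi_0\ne0$. It is rational unless stated otherwise, and it is \emph{simple} if $\chi$ is squarefree. We say that $\chi$ \emph{annihilates} a sequence $w$ if $\sum_j\chi_jw_{n+j}=0$ for all $n$. The LRS $u(x)$ is the sequence annihilated by $\chi$ whose first $\kappa$ terms are the entries of $x$. Put
\[
y_n=(X^n\bmod\chi)\in\R^\kappa\setminus\{0\}.
\]
Then $u_n(x)=\ip{x}{y_n}$, as both sides are annihilated by $\chi$ and agree for $n<\kappa$. Hence the values of $u_n$ on the ball of centre $c$ and radius $r$ form the interval with endpoints
\begin{equation}\label{eq:range}
u_n(c)\pm r\|y_n\|,
\end{equation}
which is open or closed as the ball is.

If $w$ is a rational LRS and $b>0$ is a common denominator of its coefficients and initial values, then $(b^{n+1}w_n)_n$ is an integer LRS. This scaling preserves signs, order and simplicity.

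\subsection{Positivity and number-theoretic hardness}

A sequence is \emph{positive} if all its terms are $\ge0$, and \emph{ultimately positive} if all but finitely many are. Positivity and Ultimate Positivity are the corresponding decision problems for rational LRS.

Let $\T$ be the set of irrational $\theta\in(-\frac12,\frac12]$ for which $\cos2\pi\theta$ and $\sin2\pi\theta$ are rational. Put
\[
L(\theta)=\inf_{n\ge1}\,n\operatorname{dist}(n\theta,\Z),\qquad
L_\infty(\theta)=\liminf_{n\to\infty}\,n\operatorname{dist}(n\theta,\Z).
\]
Both are at most $1/\sqrt5$, by Hurwitz's theorem. Following \cite{ABGV}, a problem is \emph{$\T$-Diophantine hard} (resp.\ \emph{$\T$-Lagrange hard}) if its decidability would allow $L(\theta)$ (resp.\ $L_\infty(\theta)$) to be approximated to any given precision, for any given $\theta\in\T$.

\begin{thm}[\cite{OWlow}]\label{thm:OW}
At order $6$, Positivity is $\T$-Diophantine hard and Ultimate Positivity is $\T$-Lagrange hard.
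\end{thm}

\section{The robust problems and main results}\label{sec:problems}

\begin{defi}[\cite{ABGV}]
Given an LRR and a ball $\B$:
\begin{itemize}
\item \emph{robust Skolem} asks whether $u_n(x)\ne0$ for all $x\in\B$ and all $n$;
\item \emph{robust positivity} asks whether $u_n(x)\ge0$ for all $x\in\B$ and all $n$;
\item \emph{robust uniform ultimate positivity} asks whether there is $N$ such that $u_n(x)\ge0$ for all $x\in\B$ and all $n\ge N$;
\item \emph{robust non-uniform ultimate positivity} asks whether $u(x)$ is ultimately positive for every $x\in\B$.
\end{itemize}
Given an LRR and a point $c$, \emph{$\exists$-robust positivity} asks whether some ball centred at $c$ is robustly positive.
\end{defi}

The non-uniform problem is decidable for open balls \cite{ABGV}, so we consider it only for closed balls. For the other three problems, every statement below holds both for open and for closed balls. Our main result is the following.

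\begin{thm}\label{thm:equiv}\leavevmode
\begin{enumerate}
\item For rational balls, under polynomial-time many-one reductions:
\begin{enumerate}
\item robust Skolem and robust positivity are both equivalent to Positivity;
\item robust uniform ultimate positivity is equivalent to Ultimate Positivity;
\item Ultimate Positivity reduces to robust non-uniform ultimate positivity.
\end{enumerate}
\item The reductions to the robust problems can also be made by computable maps that send an LRS of order $d$ to an LRR of order $d+4$ with a rational ball, and send simple LRS to simple LRR.
\item For algebraic balls, the equivalences in \textup{(1)} hold under computable many-one reductions.
\end{enumerate}
\end{thm}

Since the Skolem problem reduces to Positivity (see \cite{OWlow}), an algorithm for robust Skolem would decide all of Skolem, Positivity and robust positivity. The next theorem settles the question on rational centres from \cite{ABGV}.

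\begin{thm}\label{thm:six}
Robust Skolem and robust positivity are $\T$-Diophantine hard, and robust uniform and non-uniform ultimate positivity are $\T$-Lagrange hard, in each of the following settings:
\begin{enumerate}
\item order $6$, for balls whose centre and squared radius are rational;
\item order $10$, for rational balls.
\end{enumerate}
\end{thm}

For the non-uniform problem, order $6$ cannot be lowered. In fact this problem is decidable on the two classes for which \cite{OWlow,OWult} decide Ultimate Positivity of a single sequence.

\begin{thm}\label{thm:dec}
Robust non-uniform ultimate positivity for closed algebraic balls is decidable for LRR of order at most $5$, and for simple LRR of any order. This remains true for real algebraic LRR and closed algebraic ellipsoids.
\end{thm}

Our last result gives lower bounds in the usual sense of complexity theory.

\begin{thm}\label{thm:conp}\leavevmode
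\begin{enumerate}
\item Robust Skolem for rational balls is $\coNP$-hard at order $4$.
\item Positivity and $\exists$-robust positivity are $\coNP$-hard for simple rational LRS of order $9$.
\end{enumerate}
\end{thm}

By \cite{BOW}, part (1) separates robust Skolem from Skolem at order $4$, unless $\mathsf{NP}=\mathsf{RP}$. Part (2) applies to a class on which Positivity is known to be decidable \cite{OWsimple}.

\section{Geometry of a tangent ball}\label{sec:geom}

For $x\in\R^\kappa$ and $\nu\ne0$, let $\B(x;\nu)$ be the ball of centre $x+\nu$ and radius $\|\nu\|$. Its surface passes through $x$, with inward normal $\nu$. If $y_n$ points almost in the direction of $\nu$, then $x$ almost minimises $u_n$ on the ball. The error is quadratic in the deviation.

\begin{lem}\label{lem:tangent}
Let $\Delta_n(\nu)=\|\nu\|\|y_n\|-\ip{\nu}{y_n}$. For all $\varepsilon,\lambda>0$,
\[
\inf_{\B(x;\varepsilon\nu)}u_n=u_n(x)-\varepsilon\Delta_n(\nu)
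\qquad\text{and}\qquad
0\le\Delta_n(\nu)\le\frac{\|y_n-\lambda\nu\|^2}{2\lambda}.
\]
\end{lem}

\begin{proof}
The equality follows from \eqref{eq:range}. The inequalities follow from Cauchy--Schwarz and the identity $\|y_n-\lambda\nu\|^2=(\|y_n\|-\lambda\|\nu\|)^2+2\lambda\Delta_n(\nu)$.
\end{proof}

\section{Proof of Theorem \ref{thm:equiv}}\label{sec:equiv}

\subsection{Intuition}
Let $w$ be annihilated by $q$. We add one very large characteristic root $\Lambda$. Then $y_n$ is a multiple of the vector $q$, of size about $\Lambda^n$, plus a vector whose size does not depend on $\Lambda$. By Lemma~\ref{lem:tangent}, on a ball through the initial configuration of $w$ with normal $q$, the infimum of $u_n$ differs from $w_n$ by a term that decays like $\Lambda^{-n}$, up to a fixed exponential. The supremum is large and positive. So the ball reaches $0$ exactly when $w_n$ is negative. To make the radius rational, we first multiply $q$ by a factor that makes $\|q\|$ rational.

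\subsection{Placing a sequence on the surface of a ball}

\begin{prop}\label{prop:embed}
Let $q\in\Q[X]$ be monic of degree $D\ge1$ with $q(0)\neq0$. Let $w$ be a rational sequence annihilated by $q$, and let $\eta\in(0,1)$ be a rational with $|w_n|\ge\eta^{n+1}$ for all $n$. We can compute in polynomial time rationals $\varepsilon,\Lambda>0$, with $q(\Lambda)\ne0$, such that the following holds for $\chi=(X-\Lambda)q$, $x=(w_0,\dots,w_D)$ and $\B=\B(x;\varepsilon q)$.
\begin{enumerate}
\item[(a)] For every $n$, $\inf_\B u_n$ is non-zero and has the sign of $w_n=u_n(x)$.
\item[(b)] For every $n>D$, $u_n$ is strictly positive at the centre of $\B$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $H=\|q\|_1>1$ and $W=\max_{i<D}|w_i|$, and choose
\[
\varepsilon=\frac{\eta^{D+1}}{4H^{2D}},\qquad \Lambda=\frac{4(W+1)H^{D+1}}{\varepsilon}.
\]
Then $\varepsilon H\le1$, $\Lambda\ge3H$ and $\Lambda\ge H^2/\eta$. In particular $\Lambda$ is not a root of $q$.

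Write $X^n=s_nq+z_n$ with $\deg z_n<D$. Reducing $s_n$ modulo $X-\Lambda$ gives
\[
y_n=s_n(\Lambda)\,q+z_n .
\]
Let $h_n$ be the coefficient of $X^{D-1}$ in $z_n$. Then $z_{n+1}=Xz_n-h_nq$ and $s_{n+1}=Xs_n+h_n$. Thus $\|z_{n+1}\|_1\le H\|z_n\|_1$, which gives $\|z_n\|_1\le H^n$ and $|w_n|\le WH^n$. Since $z_{D-1}=X^{D-1}$, we also have $h_{D-1}=1$ and $|h_{D-1+j}|\le H^j$. For $n\ge D$ it follows that
\[
s_n(\Lambda)=\sum_{j=0}^{n-D}h_{D-1+j}\Lambda^{n-D-j}\ge\Lambda^{n-D}\Bigl(1-\sum_{j\ge1}3^{-j}\Bigr)=\tfrac12\Lambda^{n-D}.
\]

(a) For $n\ge D$, Lemma~\ref{lem:tangent} with $\lambda=s_n(\Lambda)$ gives
\[
\varepsilon\Delta_n(q)\le\varepsilon H^{2n}\Lambda^{D-n}\le\varepsilon H^{2D}\eta^{n-D}=\tfrac14\eta^{n+1}.
\]
For $n<D$, $y_n$ is a unit vector, so $\varepsilon\Delta_n(q)\le2\varepsilon H\le\frac12\eta^{n+1}$. In both cases $\inf_\B u_n$ is within $|w_n|/2$ of $w_n$.

(b) For $n>D$ we have $\Lambda^{n-D}\ge\Lambda H^{n-D-1}=4(W+1)H^n/\varepsilon$. As $1\le\|q\|\le H$,
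\[
u_n(x+\varepsilon q)=w_n+\varepsilon s_n(\Lambda)\|q\|^2+\varepsilon\ip{q}{z_n}\ge\tfrac{\varepsilon}{2}\Lambda^{n-D}-(W+1)H^n>0.\qedhere
\]
\end{proof}

\subsection{Reductions to the robust problems}

Let $w^0$ be an LRS with characteristic polynomial $q_0$ of degree $d$. After scaling, $w^0$ takes integer values. We construct a monic multiple $q$ of $q_0$ with $q(0)\ne0$, a rational sequence $\xi$ annihilated by $q$, and a rational $\eta>0$, such that
\begin{equation}\label{eq:pad}
\|q\|\in\Q\qquad\text{and}\qquad\eta^{n+1}\le\xi_n\le\tfrac12\quad\text{for all }n.
\end{equation}

\emph{In polynomial time.} Let $q_1=(X-\frac12)q_0$ and $q=q_1(X)\,q_1(X^{d+2})$. The coefficients of $q$ are the products of ordered pairs of coefficients of $q_1$, each pair occurring once. So $\|q\|=\|q_1\|^2\in\Q$. Take $\xi_n=2^{-n-1}$ and $\eta=\frac12$.

\emph{With $\deg q=d+3$.} The map $g\mapsto\|q_0g\|^2$ is a positive definite rational quadratic form on the four-dimensional space of polynomials of degree at most $3$. By Meyer's theorem, every indefinite non-degenerate rational quadratic form in five variables has a non-trivial rational zero \cite[Ch.~IV, \S3.2]{Serre}. Applied to $\|q_0g\|^2-t^2$, this gives a rational point on the ellipsoid $\|q_0g\|=1$. Projection from that point shows that rational points are dense in the ellipsoid. After normalising, the monic $g\in\Q[X]$ with $\|q_0g\|\in\Q$ are dense among the real monic cubics.

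We can therefore find by enumeration such a cubic $g=X^3-g_2X^2-g_1X-g_0$ that satisfies the following open conditions: all $g_i>0$, $g_0+g_1+g_2<1$, and $g$ is squarefree and coprime to $q_0$. Put $q=q_0g$. Let $\xi$ be annihilated by $g$, with $\xi_0=\xi_1=\xi_2=\frac12$. By induction $\frac12g_2^n\le\xi_n\le\frac12$, so \eqref{eq:pad} holds with $\eta=g_2/2$.

\medskip
In either case, put $w=w^0+\xi$. Then $|w_n|\ge\eta^{n+1}$, and $w_n>0$ if and only if $w^0_n\ge0$. Apply Proposition~\ref{prop:embed}. The ball $\B$ is rational, as its radius is $\varepsilon\|q\|$. In the second construction $\chi$ has degree $d+4$, and is squarefree if $q_0$ is.

By (a), $\B$ is robustly positive if and only if $w^0$ is positive, and it is uniformly ultimately positive if and only if $w^0$ is ultimately positive. The closed ball contains $x$. So if it is non-uniformly ultimately positive, then $w^0$ is ultimately positive; the converse follows from the uniform case.

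For robust Skolem, we first inspect $w_0,\dots,w_D$. If one of them is negative, we output a ball containing the origin. Otherwise we output $\B$. If $w^0$ is positive, then every $u_n$ is strictly positive on $\B$. If not, then $w_n<0$ for some $n>D$. By (a) and (b), $u_n$ takes both signs on $\B$, and so it vanishes somewhere on $\B$.

This proves part (2) and the reductions to the robust problems in part (1).

\subsection{Reductions from the robust problems}

Let the ball have centre $c$ and radius $r$. As in \cite{Vah}, put
\[
v_n=u_n(c)^2-r^2\|y_n\|^2 .
\]
If $M$ is the companion matrix of $\chi$, then $v_n$ is a fixed linear combination of the entries of $(M\otimes M)^n$. So $v$ is an LRS of order at most $\kappa^2$, computable in polynomial time for rational balls. By \eqref{eq:range}:
\begin{itemize}
\item $u_n\ge0$ on the ball if and only if $u_n(c)\ge0$ and $v_n\ge0$;
\item $u_n\neq0$ on the open ball if and only if $v_n\ge0$;
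\item $u_n\neq0$ on the closed ball if and only if $v_n>0$.
\end{itemize}
For the first item we interleave $u(c)$ and $v$ into one LRS, and test it for Positivity or Ultimate Positivity. For the third we scale $v$ to an integer LRS and subtract $1$. This completes part (1).

For an algebraic ball, $u(c)$ and $v$ take values in a real number field. Part (3) then follows from a standard trace argument, which we include for completeness.

\begin{lem}
Given an LRS $w$ over a number field $K\subset\R$, we can compute a rational LRS whose terms have the same signs.
\end{lem}

\begin{proof}
Let $e=[K:\Q]$. After scaling, the $w_n$ are algebraic integers, and we can compute $C\ge2$ with $|\sigma(w_n)|\le C^{n+1}$ for all embeddings $\sigma$ of $K$. Taking norms, $w_n\ne0$ implies $|w_n|\ge C^{-(e-1)(n+1)}$. As $K$ is dense in $K\otimes\R$, we can find a positive $\beta\in K$ with $\beta>eC^e|\sigma(\beta)|$ for all $\sigma\ne\mathrm{id}$. The rational LRS $w'_n=\operatorname{Tr}_{K/\Q}(\beta^{n+1}w_n)$ vanishes whenever $w_n$ does, and satisfies $|\beta^{-n-1}w'_n-w_n|<C^{-(e-1)(n+1)}$.
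\end{proof}

\section{Proof of Theorem \ref{thm:six}}\label{sec:six}

Part (2) follows from Theorem~\ref{thm:OW} and Theorem~\ref{thm:equiv}(2). For part (1) we cannot afford extra roots. We use the recurrence of \cite{OWlow,ABGV}, and build the ball directly in the space of initial configurations, where its normal is a rational vector.

Fix $\theta\in\T$, and let $p=\cos2\pi\theta$ and $\chi=(X-1)^2(X^2-2pX+1)^2$. For $n\ge1$, let $\delta_n\in(-\pi,\pi)\setminus\{0\}$ be congruent to $2\pi n\theta$ modulo $2\pi$, and put
\[
\sigma_n=\tfrac12n|\delta_n|,\qquad \tau_n=n\tan\bigl(\tfrac12|\delta_n|\bigr)=\frac{n(1-\cos\delta_n)}{|\sin\delta_n|}\in\Q .
\]
Then $\pi L(\theta)=\inf\sigma_n$ and $\pi L_\infty(\theta)=\liminf\sigma_n<2$. We always have $\sigma_n\le\tau_n$. Since $\tan z\le z+z^3$ on $[0,1]$, we have $\tau_n\le\sigma_n+8/n^2$ whenever $\sigma_n\le2\le n$. Hence, for $N\ge2$,
\begin{equation}\label{eq:tau}
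\liminf\tau_n=\pi L_\infty(\theta),\qquad 0\le\inf_{n\ge N}\tau_n-\inf_{n\ge N}\sigma_n\le 8/N^2 .
\end{equation}

\begin{lem}\label{lem:six}
Given $N\ge1$ and rationals $0<\ell<\ell'\le2$, we can compute $N_1\geq N$ and two balls $\B^\pm=\B(x^\pm;\varepsilon\nu)$, with $x^\pm$ and $\varepsilon\nu$ rational, such that for all $n\ge N$:
\begin{enumerate}
\item[(a)] if $\tau_n\ge\ell'$, then $u_{n-N}$ has strictly positive infimum on both balls;
\item[(b)] if $\tau_n<\ell$, then $u_{n-N}$ is negative at $x^+$ or at $x^-$; if moreover $n\ge N_1$, it is strictly positive at both centres.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $1,\cos\delta_n,\sin\delta_n$ and their products with $n$ take rational values, and form a basis of the solutions of the recurrence. So we can compute a basis $a_0,a_1,a_2,b_0,b_1,b_2$ of $\Q^6$ with
\[
y_{n-N}=n(a_0+a_1\cos\delta_n+a_2\sin\delta_n)+b_0+b_1\cos\delta_n+b_2\sin\delta_n .
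\]
Let $\nu=a_0+a_1\ne0$, and let $C$ be a rational upper bound for the sum of the norms of the six vectors. Then
\begin{equation}\label{eq:dev}
\|y_{n-N}-n\nu\|\le C(n|\delta_n|+1).
\end{equation}
Let $x^\pm\in\Q^6$ be such that $u_{n-N}(x^\pm)=w_n^\pm$, where $w^\pm_n=n(1-\cos\delta_n)\pm\ell\sin\delta_n$. Note that
\[
\min(w^+_n,w_n^-)=n(1-\cos\delta_n)(1-\ell/\tau_n).
\]
Choose $\varepsilon=(1-\ell/\ell')\big/\bigl(5C^2(1+1/\ell')^2\bigr)$.

(a) Suppose $\tau_n\ge\ell'$. As $1-\cos\delta\ge\delta^2/5$ on $[-\pi,\pi]$, we have $w_n^\pm\ge(1-\ell/\ell')n\delta_n^2/5$. Also $n|\delta_n|\ge\ell'$: this is clear if $|\delta_n|>2$, and otherwise $\tau_n\le n|\delta_n|$. By \eqref{eq:dev} and Lemma~\ref{lem:tangent} with $\lambda=n$,
\[
\varepsilon\Delta_{n-N}(\nu)\le\tfrac12\varepsilon C^2(1+1/\ell')^2n\delta_n^2=(1-\ell/\ell')n\delta_n^2/10<w_n^\pm .
\]

(b) Suppose $\tau_n<\ell$. Then one of $w_n^\pm$ is negative. Moreover $n|\delta_n|\le2\tau_n<4$. So by \eqref{eq:dev}, the value at either centre is at least $-2+\varepsilon(n\|\nu\|^2-5C\|\nu\|)$. This is strictly positive from a computable $N_1$ onwards.
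\end{proof}

The balls $\B^\pm$ have rational centres and rational squared radii. Suppose that robust positivity or robust Skolem is decidable for such balls. Given $N,\ell,\ell'$, we check directly whether $\tau_n<\ell'$ for some $n\in[N,N_1)$, and we run the decision procedure on $\B^+$ and $\B^-$. If the check finds such an $n$, or a ball is rejected, then $\inf_{n\ge N}\tau_n<\ell'$, using (a) in the latter case. Otherwise $\inf_{n\ge N}\tau_n\ge\ell$, by (b). Doing this for consecutive points $\ell,\ell'$ of a fine grid in $(0,2]$ approximates $\inf_{n\ge N}\tau_n$. Take $N$ large in \eqref{eq:tau}, and approximate $\sigma_1,\dots,\sigma_{N-1}$ directly. This approximates $L(\theta)$ to any precision.

Now suppose that one of the ultimate positivity problems is decidable, and take $N=1$. If a ball is rejected, then $\liminf\tau_n\le\ell'$, by (a). If both are accepted, then $u(x^+)$ and $u(x^-)$ are ultimately positive. (In the uniform case with open balls, this holds by continuity.) Then $\liminf\tau_n\ge\ell$, by (b). So we can approximate $L_\infty(\theta)$. \qed

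\section{Proof of Theorem \ref{thm:dec}}\label{sec:dec}

\subsection{Intuition}
Only those points of the ball where the dominant part of the sequence has minimum $0$ are in doubt. The difficult case is that of a continuum of such points. At each step $n$, the points of this continuum with a negative $n$-th term form an open set, which changes with $n$. We must decide whether one point lies in infinitely many of these sets. We show that either no point does, or the sets are dense in some open region, and then Baire's theorem provides such a point.

\subsection{Passing to a torus}

A linear change of coordinates turns an ellipsoid into a ball. So let $\B$ be the closed ball of centre $c$ and radius $r$, and let $u_n(x)=\ip{x}{y_n}$, where
\begin{equation}\label{eq:exp}
y_n=\sum_\mu\sum_{j<m_\mu}n^j\mu^na_{\mu,j}.
\end{equation}
Here $\mu$ ranges over the characteristic roots, $m_\mu$ is the multiplicity of $\mu$, and the algebraic vectors $a_{\mu,j}$ form a basis of $\mathbb C^\kappa$. We use only the following two properties:
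\begin{itemize}
\item the top vectors $a_{\mu,m_\mu-1}$ are linearly independent;
\item either all $m_\mu=1$, or $\sum_\mu m_\mu\le5$.
\end{itemize}

Let $D$ be the number of roots of unity in a number field containing all the $\mu/|\mu|$. It suffices to solve the problem for each subsequence $(y_{Dn+l})_n$ with $0\le l<D$. Such a subsequence has the form \eqref{eq:exp}, with roots $\mu^D$. It retains both properties, because its top vectors are non-zero combinations of disjoint sets of the old ones. We may thus assume that the group generated by the $\mu/|\mu|$ is torsion-free. In particular, real roots are positive.

By Masser's bound \cite{Masser} we can compute a basis $\gamma_1,\dots,\gamma_k$ of this group. Let $\TT$ be the unit circle and $t_n=(\gamma_1^n,\dots,\gamma_k^n)\in\TT^k$. Then $\mu^n=|\mu|^nt_n^{e_\mu}$ for an exponent vector $e_\mu\in\Z^k$, and distinct roots of equal modulus have distinct exponent vectors. By Kronecker's theorem, every tail of $(t_n)$ is dense in $\TT^k$.

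We need the growth theorem for non-degenerate LRS, due to Evertse and to van der Poorten and Schlickewei, in the following special case.

\begin{thm}[\cite{Evertse}; see {\cite[Ch.~2]{EPSW}}]\label{thm:growth}
Let $f$ be a non-zero Laurent polynomial in $k$ variables with algebraic coefficients. For every $\epsilon>0$, we have $|f(t_n)|>e^{-\epsilon n}$ for all sufficiently large $n$.
\end{thm}

All the tests below are sentences in the first-order theory of the reals, and are therefore decidable. We start with a single point, arguing as in \cite{OWlow,OWult}.

\begin{lem}\label{lem:point}
For an algebraic point $x$, it is decidable whether $u(x)$ is ultimately positive.
\end{lem}

\begin{proof}
Assume that $u(x)$ is not identically zero. Collecting the fastest growing terms gives $u_n(x)=n^j\sigma^n(g(t_n)+o(1))$, where $\sigma>0$ and $g$ is a non-zero Laurent polynomial that is real on $\TT^k$. We claim that $u(x)$ is ultimately positive if and only if $g\ge0$ on $\TT^k$. Necessity follows from density, and sufficiency is clear for constant $g$.

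Suppose that $g\ge0$ is not constant. Its constant term is its mean, hence non-zero, and it also contains two conjugate non-constant monomials. So three roots have multiplicity greater than $j$, which forces $j=0$. The $o(1)$ term is then exponentially small, and Theorem~\ref{thm:growth} applies.
\end{proof}

\subsection{Reduction to the case of full contact}

Let $\rho$ be the largest modulus of a root, and $m$ the largest multiplicity of a root of modulus $\rho$. Call the roots of modulus $\rho$ and multiplicity $m$ \emph{leading}. For $t\in\TT^k$, put
\[
y(t)=\sum_{\mu\text{ leading}}t^{e_\mu}a_{\mu,m-1}\in\R^\kappa\setminus\{0\},\qquad F(t)=\ip{c}{y(t)}-r\|y(t)\|.
\]
Then $y_n=n^{m-1}\rho^n(y(t_n)+o(1))$, and the $o(1)$ term is exponentially small if $m=1$. The minimum of $\ip{\cdot}{y(t)}$ on $\B$ is $F(t)$, and it is attained only at
\[
x(t)=c-r\,y(t)/\|y(t)\|.
\]

If $F(t)<0$ for some $t$, then $u_n(x(t))<0$ infinitely often by density, and the answer is no. So assume $F\ge0$. A point $x\in\B$ that is not of the form $x(t)$ has $\ip{x}{y(t)}>0$ on the whole of the compact set $\TT^k$, so $u(x)$ is ultimately positive. Only the points $x(t)$ remain. If $y(t)$ is constant, there is just one of them, and Lemma~\ref{lem:point} applies.

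Assume that $y(t)$ is not constant, so that two leading roots are non-real. The function $\ip{c}{y(t)}$ is strictly positive, so it has a non-zero constant term, and $\rho$ is a third leading root. Hence $m=1$. Consider the Laurent polynomial
\[
f(t)=\ip{c}{y(t)}^2-r^2\|y(t)\|^2=F(t)\bigl(\ip{c}{y(t)}+r\|y(t)\|\bigr).
\]
If $f$ is not identically zero, Theorem~\ref{thm:growth} shows that $F(t_n)$ eventually exceeds any exponentially decaying sequence. As $\rho^{-n}\min_\B u_n-F(t_n)$ decays exponentially, the answer is yes.

\subsection{The case of full contact}

We are left with the case where $F$ vanishes identically. Then $x(t)=c-r^2y(t)/\ip{c}{y(t)}$ is a rational function with no pole on $\TT^k$. Define the open sets
\[
V_n=\{t\in\TT^k\mid u_n(x(t))<0\}.
\]
The answer is no if and only if some point lies in infinitely many $V_n$.

\begin{lem}\label{lem:baire}
Let $O\subseteq\TT^k$ be open and non-empty. If $V_n\ne\emptyset$ for all sufficiently large $n$ with $t_n\in O$, then some point lies in infinitely many $V_n$.
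\end{lem}

\begin{proof}
Let $t\in O$. By density and compactness, there is an infinite set of indices $n$, with points $s_n\in V_n$, along which $t_n\to t$ and $s_n\to s$ for some $s$. Dividing $\ip{x(s_n)}{y_n}<0$ by $\rho^n$ and passing to the limit gives $\ip{x(s)}{y(t)}\le0=F(t)$. Hence $x(s)=x(t)$, and $y(s)$ is a positive multiple of $y(t)$. By linear independence of the top vectors, $s^{e_\mu}=t^{e_\mu}$ for every leading $\mu$.

Multiplication by $ts^{-1}$ therefore leaves the function $y(\cdot)$ unchanged, and so preserves each $V_n$. Thus the points $s_nts^{-1}\in V_n$ converge to $t$. It follows that, for every $N$, the open set $O\cap\bigcup_{n\ge N}V_n$ is dense in $O$. By Baire's theorem, these sets have a common point.
\end{proof}

\emph{Case 1: all $m_\mu=1$.} By quantifier elimination, the set $\{y\in\R^\kappa\mid\exists t\ \ip{x(t)}{y}<0\}$ is defined by a Boolean combination $\Phi$ of sign conditions on computable polynomials $P_1,\dots,P_l$ with real algebraic coefficients. So $V_n\neq\emptyset$ if and only if the signs of the $P_i(y_n)$ satisfy $\Phi$.

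Expand $P_i(y_n)=\sum_\sigma\sigma^nf_{i,\sigma}(t_n)$, where $\sigma$ ranges over finitely many positive algebraic numbers and the $f_{i,\sigma}$ are Laurent polynomials, real on $\TT^k$. Let $f_i$ be the non-zero $f_{i,\sigma}$ with the largest $\sigma$, or $f_i=0$ if there is none. By Theorem~\ref{thm:growth}, for all large $n$, the numbers $P_i(y_n)$ and $f_i(t_n)$ have the same sign, and this sign is non-zero unless $f_i=0$.

Let $O$ be the set of $t$ at which no non-zero $f_i$ vanishes and the signs of the $f_i(t)$ satisfy $\Phi$. This set is open and semialgebraic. For large $n$, we have $V_n\ne\emptyset$ if and only if $t_n\in O$. If $O$ is empty, the answer is yes. Otherwise it is no, by Lemma~\ref{lem:baire}.

\medskip
\emph{Case 2: some root $\alpha$ is multiple.} Then $\sum m_\mu\le5$. There are already three simple leading roots, so the only other root is $\alpha$, it is double, and $0<\alpha<\rho$. Hence $k=1$, and
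\[
u_n(x(t))=\rho^n\ip{x(t)}{y(t_n)}+\alpha^n\bigl(nA_1(t)+A_0(t)\bigr),
\]
where $A_j(t)=\ip{x(t)}{a_{\alpha,j}}$ is a rational function with algebraic coefficients, real and bounded on $\TT$. The first summand is non-negative, and it vanishes for $t=t_n$. If $A_0$ and $A_1$ are both identically zero, the answer is yes. Otherwise, let $R=A_1$ if $A_1$ is not identically zero, and $R=A_0$ if it is.

Suppose that $R$ takes a negative value, and let $O=\{t\mid R(t)<\frac12\min R\}$. Then $t_n\in V_n$ for all large $n$ with $t_n\in O$, and the answer is no by Lemma~\ref{lem:baire}. Suppose instead that $R\ge0$. Then $u(x(t))$ is ultimately positive whenever $R(t)>0$. The zeros of $R$ are finitely many algebraic points, and Lemma~\ref{lem:point} handles each of them. \qed

\section{Proof of Theorem \ref{thm:conp}}\label{sec:conp}

\subsection{Intuition}
Manders and Adleman \cite{MA} proved that it is $\mathsf{NP}$-complete to decide, given positive integers $a,b,m$ in binary, whether
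\begin{equation}\label{eq:MA}
as^2+bt=m
\end{equation}
has a solution $s,t\in\N$. We pack both unknowns into one index $n=Pt+s$, with $P$ large. The linear sequence $n/P$ then approximates $t$, and a rotation by about $2\pi/P$ recovers $s^2$.

\subsection{Encoding the equation}
Instances with $a>m$, or $b>m$, or a solution with $t=0$, can be solved directly, so we exclude them. Put $P=10^4m^3$ and $N=(m+1)P$. For $p=\cos\vartheta\in(-1,1)$ and $\Lambda\ge1$, define
\[
E_n=aC_n+\frac bP(1+\Lambda+\dots+\Lambda^{n-1})-m,\qquad\text{where } C_n=\frac{1-\cos n\vartheta}{1-\cos\vartheta}.
\]

\begin{lem}\label{lem:enc}
Suppose that $p$ and $\Lambda$ are within $(10^4m^2N^4)^{-1}$ of $\cos(2\pi/P)$ and $1$, respectively.
\begin{enumerate}
\item[(a)] If \eqref{eq:MA} has a solution, then $|E_n|<1/(1000m)$ for some $n\ge P$.
\item[(b)] Otherwise, $|E_n|\ge0.99\max(1,n/N)$ for all $n$.
\end{enumerate}
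\end{lem}

\begin{proof}
For $n>N$ we have $E_n\ge n/P-m\ge n/N$. So let $n\le N$, and write $n=Pt+s$ with integers $t\ge0$ and $|s|\le P/2$.

First take $\vartheta=2\pi/P$ and $\Lambda=1$. Then $C_n=\sin^2(\pi s/P)/\sin^2(\pi/P)$, so
\[
\tfrac25s^2\le C_n\le s^2\qquad\text{and}\qquad C_n\ge s^2-4s^4/P^2 .
\]
If $|s|\ge3m$, this gives $E_n\ge2$. If $|s|<3m$, it gives
\[
|E_n-(as^2+bt-m)|\le\frac{324m^5}{P^2}+\frac{3m^2}{P}<\frac1{3000m}.
\]

Next, $C_n=n+2\sum_{j=1}^{n-1}(n-j)T_j(p)$, where the Chebyshev polynomials satisfy $|T_j'|\le j^2$ on $[-1,1]$. So both partial derivatives of $E_n$ are at most $mN^4$ in absolute value for $(p,\Lambda)\in[-1,1]\times[1,1+1/N]$. Moving to the given $p$ and $\Lambda$ thus changes $E_n$ by at most $1/(5000m)$.

A solution has $0\le s\le m$ and $1\le t\le m$, which gives (a). If there is no solution, then $as^2+bt-m$ is always a non-zero integer, which gives (b).
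\end{proof}

Rationals $p$ and $\Lambda$ with this accuracy can be computed in polynomial time.

\subsection{Robust Skolem at order 4}
Take $\Lambda=1$. Then $E$ is annihilated by $\chi=(X-1)^2(X^2-2pX+1)$. Our choice of $p$ gives $19\le P^2(1-p)\le20$ and $|\sin\vartheta|\ge6/P$. The last entry of $y_n$ is the solution with initial values $0,0,0,1$, namely
\[
h_n=\frac1{2(1-p)}\Bigl(n-1-\frac{\sin(n-1)\vartheta}{\sin\vartheta}\Bigr).
\]
Thus $|h_n|\le|n-1|P^2/19$ for all $n$, and $h_n\ge P^3/50$ for $n\ge P$. The coefficient of $X^i$ in $y_n$ is $\sum_{j>i}\chi_jh_{n+j-i-1}$, and $\sum_jj|\chi_j|\le32$. Hence $\|y_n\|\le2(n+2)P^2$. With $r=1/(8NP^2)$ we obtain
\[
r\|y_n\|\le\tfrac12\max(1,n/N)\quad\text{for all }n,\qquad r\|y_n\|\ge\frac1{800m}\quad\text{for }n\ge P.
\]
By \eqref{eq:range} and Lemma~\ref{lem:enc}, the ball of centre $(E_0,\dots,E_3)$ and radius $r$ satisfies robust Skolem if and only if \eqref{eq:MA} has no solution.

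\subsection{Positivity at order 9}
Take $\Lambda>1$, and let $w_n=E_n^2-\frac14$. This sequence is annihilated by the rational polynomial with the nine distinct roots
\[
\Lambda^2,\quad\Lambda,\quad\Lambda e^{\pm i\vartheta},\quad1,\quad e^{\pm i\vartheta},\quad e^{\pm2i\vartheta}.
\]
If \eqref{eq:MA} has a solution, then some $w_n$ is negative. Otherwise all the $w_n$ are strictly positive. Moreover $w_n/\Lambda^{2n}$ tends to a strictly positive limit, while $\|y_n\|=O(\Lambda^{2n})$. So $\inf_nw_n/\|y_n\|>0$, and by \eqref{eq:range} a small ball around $(w_0,\dots,w_8)$ is robustly positive. Thus Positivity and $\exists$-robust positivity each hold exactly when \eqref{eq:MA} has no solution. \qed

\section{Conclusion}\label{sec:concl}

For a given ball, robust Skolem and robust positivity are the Positivity problem in another form, and robust uniform ultimate positivity is Ultimate Positivity. Restricting to rational balls changes nothing. The non-uniform problem for closed balls is decidable up to order $5$ and Lagrange hard from order $6$.

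Two questions remain open. First, we do not know whether the non-uniform problem reduces to Ultimate Positivity for non-simple recurrences of arbitrary order; we have only the converse reduction. Second, the orders in Theorem~\ref{thm:six} may not be optimal. We need order $10$ when both centre and radius are rational. For the three other problems, hardness at order $5$ is known for algebraic ellipsoids \cite{Vah}, but we have not obtained it for rational recurrences and Euclidean balls.

\end{document}
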